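# Stable bound states of breathers in a parametrically driven magnetic wire: existence, multistability and drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Landau–Lifshitz–Gilbert (LLG) equation of a magnetic wire, driven by a transverse AC field, supports stable bound states of breathers. Pairs of breathers were previously known from simulations. We construct an open set of parameters on which three species coexist: complexes of any prescribed number of breathers, arbitrarily many symmetric double breathers, and arbitrarily many asymmetric double breathers that drift forever. The breathing originates from a Bogdanov–Takens point of a large-amplitude soliton, located by the equation s tanh s = 1. The binding is provided by the tails that the breathing creates. The separations, phase lags and drift velocities are found asymptotically. The result concerns strong DC fields and uses no numerical input.

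**Keywords:** Landau–Lifshitz equation · breathers · bound states · symmetry breaking · multistability

## 1 Introduction

A soliton in a lossy medium needs a source of energy, and a pair of solitons also needs a balance of attraction and repulsion. Oscillating tails can provide that balance [1]. Solitons with internal oscillations develop additional tails, which may bind and synchronize them [2, 3].

Parametrically driven systems are usually studied through the driven, damped nonlinear Schrödinger equation. Its solitons [4], their oscillatory instability [5, 6], and their stationary and oscillating complexes [7] have been explored in detail. Rigorous work includes the stability of stationary multipulses in the presence of spectral filtering [8] and recent spectral criteria for one soliton [9].

For the LLG equation of a driven wire, two-soliton states and single breathers were reported in Refs. [10, 11]. Castro et al. [12] then found symmetric double breathers, drifting asymmetric ones, and multistability. Their evidence comes from finite-time simulations at one set of material constants. Oscillating Néel walls have been constructed rigorously in a reduced LLG model [13], but we know of no existence proof for breather bound states.

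Here we give such a proof for the full LLG equation. It goes beyond Ref. [12] in three ways: the states persist for all time, the number of bound breathers is arbitrary, and so is the number of coexisting double breathers of either type. The solitons have large amplitude, so the cubic Schrödinger approximation does not apply to them. The parameters differ from those of Ref. [12], as our DC field is much stronger than the anisotropy.

Several ingredients are borrowed. The closest predecessor is the asymptotic and numerical study by Turaev, Vladimirov and Zelik [3], to whom we owe the idea of binding and synchronization through the harmonics of the oscillation. The soliton profile is classical [14], and the link between spin torque and parametric driving was noted in Ref. [15]. We also adapt an operator identity from Ref. [16], Doi's multiplier [17], and the projection method for interacting pulses (see Ref. [18]).

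Section 2 introduces the model, and Section 3 develops the analytical framework. Section 4 derives equations for the positions and phases of the breathers. The main theorem is stated and proved in Section 5, and Section 6 concludes the paper.

## 2 The theoretical model

The unit magnetization of an infinite wire obeys

$$\mathbf m_t=-\mathbf m\times\mathbf\Gamma+\alpha\,\mathbf m\times\mathbf m_t,\qquad \mathbf\Gamma=\mathbf m_{zz}-\beta m_3\mathbf e_3+(h_c+h_0\cos\Omega t)\mathbf e_1,\tag{1}$$

with $\mathbf m\to\mathbf e_1$ as $|z|\to\infty$. Rescaling $z$ and $t$ reduces any $\beta>0$ to $\beta=2$. Put

$$\frac{m_2+im_3}{1+m_1}=e^{i\vartheta}v,\qquad \vartheta=\vartheta_0+\frac{\Omega t}2+\rho\sin\Omega t,\qquad \rho=\frac{h_0}\Omega,\quad \delta=h_c-\frac\Omega2,\quad\gamma=\frac{\alpha\Omega}2 .$$

In the stereographic coordinate, $\mathbf m\times$ acts as multiplication by $i$, and Eq. (1) becomes exactly

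$$(\alpha+i)v_t=v_{zz}-\frac{2\bar vv_z^2}{1+|v|^2}-(\delta+i\alpha\dot\vartheta)v-\frac{(1-|v|^2)v+e^{2i\vartheta}v^3-e^{-2i\vartheta}\bar v}{1+|v|^2}.\tag{2}$$

The time average of $e^{-2i\vartheta}$ is $K=-e^{-2i\vartheta_0}J_1(2\rho)$. If $J_1(2\rho)\ge\gamma$, we can choose $\vartheta_0$ so that $K=k+i\gamma$ with real $k$. We use $(\gamma,k,\delta,\Omega)$ as parameters, with $|k|\ll\gamma\ll1$ and $\rho\approx\gamma$.

Replacing $\alpha+i$, $\alpha\dot\vartheta$ and $e^{-2i\vartheta}$ by $i$, $\gamma$ and $K$ gives the *averaged equation*. We write it as $u_t=F(u)$, regarding $u=2v$ as $\mathbb R^2$-valued. The map $F$ is odd and commutes with reflection in $z$. With $v=e^{i\varphi}\tan(\theta/2)$ and $K_\varphi=Ke^{-2i\varphi}$, it reads

$$\begin{aligned}\theta_t&=\frac{(\sin^2\!\theta\,\varphi_z)_z}{\sin\theta}+(\operatorname{Im}K_\varphi-\gamma)\sin\theta,\\ \sin\theta\,\varphi_t&=-\theta_{zz}+\delta\sin\theta+(1-\operatorname{Re}K_\varphi+\varphi_z^2)\sin\theta\cos\theta .\end{aligned}\tag{3}$$

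Let $A=1-k$ and $-A<\delta<0$. There is an exact soliton $\varphi=0$, $\theta=\Theta$:

$$U=\tan\frac\Theta2=\frac{\sinh s}{\cosh\xi},\qquad \xi=\kappa z,\quad\kappa^2=A+\delta,\quad\cosh^2s=\frac A{|\delta|}.$$

It satisfies $\Theta'^2=2\delta(1-\cos\Theta)+A\sin^2\Theta$ and $\Theta'/\sin\Theta=-\kappa\tanh\xi$. Its tail is $Be^{-\kappa|z|}$, with $B=4\sinh s$. Its magnon number $\mathcal N=\int(1-\cos\theta)dz$ equals $4sA^{-1/2}$, so $\partial_A\mathcal N=2A^{-3/2}(\coth s-s)$ at fixed $\delta$.

We call the soliton *critical* if

$$k=0,\qquad s\tanh s=1\qquad(1.1<s<1.3).$$

Then $\kappa=1/s$, $|\delta|=1-s^{-2}$, $\partial_A\mathcal N=0$ and $\partial_A^2\mathcal N=-s^3$. Moreover,

$$\sin^2\Theta=\kappa^2\sum_\pm\operatorname{sech}^2(\xi\pm s)+\kappa(1-\kappa^2)\int_{-s}^s\operatorname{sech}^2(\xi+t)\,dt,\qquad \int\sin^2\Theta\,dz=\mathcal N=4s.\tag{4}$$

We write perturbations of $u=2U$ as $(1+U^2)(a+ib)$. The linearization is

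$$\mathcal L(a,b)=\big(-(L_0+2k)b,\ L_1a-2\gamma\cos\Theta\,b\big),$$

$$L_0=-\partial^2+\frac{(\sin\Theta)''}{\sin\Theta},\qquad L_1=-\partial^2+\delta\cos\Theta+A\cos2\Theta .$$

Subscripts $a,b$ denote components, and $\langle\cdot,\cdot\rangle$ is the real $L^2$ pairing, extended bilinearly.

In the far-field operator $\mathcal L_\infty=DF(0)$, both $L_0$ and $L_1$ become $H=-\partial^2+\kappa^2$. Partial fractions give the kernel of $(\lambda-\mathcal L_\infty)^{-1}$:

$$\mathcal G_\lambda(z)=\sum_\pm\frac{e^{-\Lambda_\pm|z|}}{4\Lambda_\pm(H_\pm+k)}\begin{pmatrix}\lambda+2\gamma&-H_\pm-2k\\H_\pm&\lambda\end{pmatrix},\tag{5}$$

$$H_\pm=-k\pm\sqrt{k^2-\lambda^2-2\gamma\lambda},\qquad\Lambda_\pm^2=\kappa^2-H_\pm .$$

The essential spectrum lies on $\operatorname{Re}\lambda=-\gamma$. For $\operatorname{Re}\lambda\ge0$, the operator $\mathcal G_\lambda$ is uniformly bounded on $L^2$. Its kernel is $O(|\lambda|^{-1/2})$ at large $\lambda$, and decays exponentially, uniformly for bounded $\lambda$.

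The parameters will be fixed in this order: a small $\gamma$, a small breathing frequency $\omega$, a small breathing amplitude $r$, and a large $\Omega$.

## 3 The analytical framework

### 3.1 The spectrum of the critical soliton

The kernels of $L_0\ge0$ and $L_1$ are spanned by $\sin\Theta$ and $\Theta'$, respectively. We invert $L_0$ on the orthogonal complement of $\sin\Theta$. Define the even functions

$$f=-\partial_\delta\Theta=L_1^{-1}\sin\Theta,\qquad g=-\partial_A\Theta=L_1^{-1}(\sin\Theta\cos\Theta)=\frac{\xi\tanh\xi-1}{2\kappa^2}\sin\Theta .$$

Since $L_1-L_0=2\delta(1-\cos\Theta)$, at the critical soliton we have

$$f=g+\frac{\sin\Theta}{2\delta},\quad f\cos\Theta=g+\frac{L_0g}{2\delta},\quad\langle\sin\Theta,g\rangle=0,\quad\langle\sin\Theta,f\rangle=\frac{2s}\delta<0.\tag{6}$$

Direct integration gives

$$L_0^{-1}(\Theta'\cos\Theta)=-\frac z2\sin\Theta,\qquad L_0^{-1}\Theta'=-\frac{\sin\Theta}2\int_0^z(1+U^2).\tag{7}$$

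**Lemma 1.** *For small $\gamma>0$, the only spectrum of the critical soliton in $\operatorname{Re}\lambda\ge0$ is the isolated eigenvalue $0$. It is simple on odd functions, and has one Jordan chain of length two on even functions.*

*Proof.* At $\gamma=0$, the generalized kernel is spanned by $(0,\sin\Theta)$, $(f,0)$, $(\Theta',0)$ and $(0,L_0^{-1}\Theta')$. The chains stop there because $\langle\sin\Theta,f\rangle$ and $\langle\Theta',L_0^{-1}\Theta'\rangle$ are nonzero. So, for small $\gamma$, a fixed small disc $|\lambda|<\lambda_1$ contains two even and two odd eigenvalues.

The even ones vanish. Indeed, $\mathcal Le_0=0$ and $\mathcal Le_1=e_0$, where

$$e_0=(2\gamma g,\sin\Theta),\quad e_1=(a_1,b_1),\quad b_1=-2\gamma L_0^{-1}g,\quad a_1=f+2\gamma L_1^{-1}(b_1\cos\Theta).$$

The odd kernel $(\Theta',0)$ is algebraically simple, since it pairs nontrivially with the adjoint kernel $(\gamma z\sin\Theta,\Theta')$. For the other odd eigenvalue, pair the second equation with $\Theta'$ and use $b=-\lambda L_0^{-1}a$. This gives $\lambda\langle L_0^{-1}\Theta',a\rangle=\gamma\langle z\sin\Theta,a\rangle$. As $a\to\Theta'$ and $\langle z\sin\Theta,\Theta'\rangle=-\mathcal N$, this eigenvalue is negative.

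Now let $|\lambda|\ge\lambda_1$ and $\operatorname{Re}\lambda\ge0$. An eigenfunction satisfies

$$(\lambda^2+2\gamma\lambda\cos\Theta+L_1L_0)b=0.\tag{8}$$

Set $p=-\Theta'\cot\Theta$, $\mathcal D=\partial+p$ and $\mathcal D_1=\partial+\kappa\tanh\xi$. Then $L_0=\mathcal D^*\mathcal D$, $\mathcal D_1\mathcal D_1^*=H$, and

$$\mathcal DL_1\mathcal D^*=\mathcal D_1^*H\mathcal D_1 .$$

To check the last identity, note that both sides have the form $\partial^4-\partial c\,\partial+\tilde c$. On the left, $c=p^2+3p'+\delta\cos\Theta+\cos2\Theta$. The first integrals of $\Theta$ reduce this to $2\kappa^2-4\kappa^2\operatorname{sech}^2\xi$, which is the value on the right. Both sides annihilate $U$, so the functions $\tilde c$ agree too.

Therefore $\tilde b=\mathcal D_1\mathcal Db$ satisfies

$$(H^2+\varsigma^2)\tilde b=2\gamma\lambda\,\mathcal D_1\mathcal D[(1-\cos\Theta)b],\qquad\varsigma^2=\lambda^2+2\gamma\lambda.\tag{9}$$

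Integrating $\mathcal D_1\mathcal Db=\tilde b$ from $z=0$ recovers $b$ up to a combination of $\sin\Theta$ and $L_0^{-1}\Theta'$, with the bound $C\|\tilde b\|_\infty$ in $W^{2,\infty}$. Pairing (8) with $f$ and $\Theta'$ shows that $\langle b,f\rangle$ and $\langle b,\Theta'\rangle$ are $O(\gamma\|b\|_\infty)$, which controls the two coefficients. Hence $\|b\|_{W^{2,\infty}}\le C\|\tilde b\|_\infty$.

Finally,

$$2\gamma\lambda(H^2+\varsigma^2)^{-1}=\frac{\gamma\lambda}{i\varsigma}\big[(H-i\varsigma)^{-1}-(H+i\varsigma)^{-1}\big].$$

Here $|\lambda|\le|\varsigma|$. Also $|\kappa^2\pm i\varsigma|\ge c\gamma$, because the product of these two factors is at least $c\gamma(1+|\lambda|)$. The kernel of this operator is thus $O(\sqrt\gamma)$. Equation (9) gives $\|\tilde b\|_\infty\le C\sqrt\gamma\|\tilde b\|_\infty$, so $b=0$ and then $a=0$. ∎

### 3.2 The onset of breathing

For $(k,\delta)$ near the critical values, let $\Pi$ be the spectral projection onto the three eigenvalues near zero. Put $\kappa_0=0.9/s$, with the critical value of $s$. Let $\mathcal S$ be the class of smooth functions whose derivatives of every order, including zero, are $O(e^{-\kappa_0|z|})$.

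**Lemma 2.** *There is $\lambda_0>0$ with the following property. Let the two even eigenvalues have modulus at most $\lambda_0/(M+1)$. Then there are polynomials $W$, $\Psi=(\Psi^X,\Psi^x,\Psi^y)$ in $\mathbf x=(x,y)$, with coefficients in $\mathcal S$, and a polynomial field $G$, such that $W(0)=2U$ and, modulo terms of degree above $M$,*

$$F(W)=DW\,G,\qquad DF(W)^T\Psi+D\Psi\,G=\mathcal J\Psi,\qquad\langle\Psi,\mathcal T\rangle=I.\tag{10}$$

*Here $\mathcal T=(-W_z,\partial_xW,\partial_yW)$ and $\mathcal J=\operatorname{diag}(0,DG)$. The function $\Psi^X$ is odd in $z$, and $W,\Psi^x,\Psi^y$ are even. Each coefficient depends smoothly on $(k,\delta)$.*

*Proof.* For small $\lambda_0$ and $|\lambda|\le\lambda_0$, the operator $\lambda-\mathcal L$ is invertible on $\ker\Pi$. By (5), the inverse and its transpose preserve $\mathcal S$.

Seek $W$ as a graph over the even part of $\operatorname{ran}\Pi$. At degree $j$, the component of the first equation in $\operatorname{ran}\Pi$ defines $G$. The other component prescribes $DW_j\,DG(0)\mathbf x-\mathcal LW_j$. The first term is a finite-dimensional operator whose eigenvalues are sums of $j$ eigenvalues of $DG(0)$, so this equation is solvable.

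Next decompose a perturbation as $\mathcal T\zeta+R$, with $\Pi R=0$. Along $\dot{\mathbf x}=G$, the linearized equation is triangular:

$$\dot\zeta=\mathcal J\zeta+\mathcal B_1R,\qquad \dot R=(\mathcal L+\mathcal B_2)R,\qquad\mathcal B_1(0)=0,\quad\mathcal B_2(0)=0.$$

The quantity $\zeta+ZR$ evolves by $\mathcal J$ if $DZ\,G+Z(\mathcal L+\mathcal B_2)-\mathcal JZ+\mathcal B_1=0$. This is solved degree by degree in the same way, and $\zeta+ZR$ defines $\Psi$. The construction preserves parity. ∎

We choose coordinates with $\partial_xW(0)=e_0$ and $\partial_yW(0)=e_1$ at the critical soliton, and such that $G$ takes the form

$$\dot x=y,\qquad\dot y=G_2=-\Delta x+\mu y+c_{20}x^2+c_{11}xy+c_{02}y^2+\dots$$

**Lemma 3.** *For small $\gamma$, the critical soliton has $c_{20}>0>c_{11}$, and $(k,\delta)\mapsto(\Delta,\mu)$ is a local diffeomorphism there.*

*Proof.* Put $c_0=\langle\sin\Theta,a_1\rangle=2s/\delta+O(\gamma^2)<0$. The functional $(\sin\Theta,0)$ maps $\mathcal L(a,b)$ to $-2k\langle\sin\Theta,b\rangle$. Applying it to the two basis vectors gives

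$$\Delta=\frac{8sk}{c_0}(1+o(1)),\qquad\mu|_{k=0}=\frac{2\gamma\,\partial_A\mathcal N}{c_0}.$$

Since $\coth s-s$ has nonzero derivative, the Jacobian is nonsingular.

At $k=0$, Eq. (3) gives $\dot{\mathcal N}=-2\gamma\int\sin^2\theta\sin^2\varphi\,dz$. Write $\mathcal N(W)=4s+c_0y+n_{20}x^2+\dots$. Comparing the coefficients of $x^2$ and $xy$, and using $\langle\sin\Theta,b_1\rangle=0$, we find

$$c_{20}=-\frac{8\gamma s}{c_0}=-4\gamma\delta+O(\gamma^3)>0,\qquad c_{11}=-\frac{2n_{20}}{c_0}.$$

It remains to show that $n_{20}<0$. Compare $W(x,0)$ with the curve $\varphi=x$, $\theta=\Theta|_{A=1-\gamma\sin2x}$, which is also tangent to $e_0$. On this curve, (3) gives $F=(-2\gamma x^2\sin\Theta,0)+O(x^3)$. The difference of the two curves is thus $x^2\zeta+O(x^3)$, where $\mathcal L\zeta=c_{20}e_1+(2\gamma\sin\Theta,0)$. By (6),

$$L_0\zeta_b=-c_{20}g+O(\gamma^3),\qquad\langle\sin\Theta,\zeta_a\rangle=\langle f,\,2\gamma\zeta_b\cos\Theta+c_{20}b_1\rangle .$$

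Since $n_{20}=2\gamma^2\partial_A^2\mathcal N+\langle\sin\Theta,\zeta_a\rangle$, using (6) again yields

$$\frac{n_{20}}{2\gamma^2}=-s^3-8|\delta|\langle g,L_0^{-1}g\rangle+2\|g\|^2+O(\gamma^2)\le-s^3+\frac{\langle g,L_0g\rangle}{8|\delta|}+O(\gamma^2).$$

The inequality is Cauchy–Schwarz. Now $\langle g,L_0g\rangle=\int\sin^2\Theta\,[(g/\sin\Theta)']^2dz$ and $\max|d(\xi\tanh\xi)/d\xi|=s$. Hence (4) gives $\langle g,L_0g\rangle\le s^5$. The required bound $s^2<8|\delta|$ reads $s^4-8s^2+8<0$, which holds for $1.1<s<1.3$. ∎

Set $\Delta=\omega^2$ with small $\omega>0$, so that $k<0$ and $k=O(\omega^2)$. Define

$$q=\frac{\sqrt{\gamma\omega}}{2\kappa},\qquad M=\lceil20\kappa/q\rceil .$$

Since $M\omega\to0$ as $\omega\to0$, Lemma 2 applies for small $\mu$. A polynomial change of variable $x=\mathcal A+\bar{\mathcal A}+\dots$ brings $G$, to order $M$, into the Hopf normal form $\dot{\mathcal A}=\mathcal A\,\mathcal H(|\mathcal A|^2)$. At $\mu=0$, the standard second-order calculation gives

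$$\operatorname{Re}\mathcal H'(0)=\frac{c_{20}c_{11}}{2\omega^2}+O(1)<0,\qquad\operatorname{Im}\mathcal H'(0)=-\frac{5c_{20}^2}{3\omega^3}+O(\omega^{-1}).$$

The bifurcation is therefore supercritical, and $\chi=\operatorname{Im}\mathcal H'(0)/\operatorname{Re}\mathcal H'(0)$ is positive and of order $1/\omega$.

Choose $\mu=O(r^2)$ so that the stable cycle is $|\mathcal A|=r$. Its frequency is $\omega_r=\omega+O(r^2)$. The asymptotic phase

$$\tau=\arg\mathcal A-\int_r^{|\mathcal A|}\frac{\operatorname{Im}\mathcal H(t^2)-\omega_r}{t\operatorname{Re}\mathcal H(t^2)}\,dt\tag{11}$$

satisfies $\dot\tau=\omega_r$. We write $W(z,\tau)$ for the profile on the cycle. This is the *breather*. Its modulus, and hence $m_1$, oscillates with amplitude of order $r$.

### 3.3 A Sobolev bound uniform in the frequency

Equation (2) is semilinear parabolic and locally well posed in $H^M$, but its smoothing degenerates as $\Omega\to\infty$. The next lemma replaces that smoothing.

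**Lemma 4.** *Fix $N$. There is $\varepsilon_0>0$ with the following property for all large $\Omega$. Suppose that a solution of (2) stays within $\varepsilon_0$, in $H^{M-1}$, of $\sum_{j=1}^N\pm U(z-X_j(t))$, where $|\dot X_j|\le1$. Then $\|v(t)\|_{H^M}\le C(1+\|v(0)\|_{H^M})$, with $C$ independent of $t$ and $\Omega$.*

*Proof.* Put $Y=\partial^Mv/(1+|v|^2)$, $Z=\partial^{M-1}v/(1+|v|^2)$ and $\varpi=\sum_j\tanh[\kappa_0(z-X_j)/2]$. Differentiating (2) gives

$$(\alpha+i)Y_t=Y_{zz}+i\mathcal BY_z-(\delta+1+i\alpha\dot\vartheta)Y+e^{-2i\vartheta}\bar Y+\mathcal R,\qquad\mathcal B=-\frac{4\operatorname{Im}(\bar vv_z)}{1+|v|^2}.$$

Here $|\mathcal B_z|\le C(\varpi'+\varepsilon_0^2)$, and $|\mathcal R|\le C(\varpi'+\varepsilon_0^2)|Y|$ up to a term bounded in $L^2$. The function $Z$ obeys an equation of the same form, with a remainder bounded in $L^2$. Also $Z_z-Y$ is bounded in $L^2$, so $Y$ is bounded in $H^{-1}$.

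Let $\mathcal O$ denote any term bounded by $C[(1+\|Y\|)(1+\alpha\|Y_z\|)+\alpha\|Y\|^2]$. Integration by parts gives

$$\frac d{dt}\|Y\|^2\le-\alpha\|Y_z\|^2-2\alpha\dot\vartheta\|Y\|^2+2\operatorname{Re}\int ie^{2i\vartheta}Y^2+C\int(\varpi'+\varepsilon_0^2)|Y|^2+\mathcal O,$$

$$\frac d{dt}\int\varpi\operatorname{Im}(\bar ZZ_z)=-2\int\varpi'|Y|^2+\mathcal O .$$

To remove the pumping term, expand $e^{2i\vartheta}=\sum_{j=0}^2\nu_je^{ij\Omega t}+O(\rho^2)$. The quantities $\mathcal C_j=e^{ij\Omega t}\int Y(1+j\Omega-2\partial^2)^{-1}Y$ are bounded, and

$$\dot{\mathcal C}_j=ie^{ij\Omega t}\int Y^2+\mathcal O .$$

For a large constant $C_1$, define

$$\mathcal E=\|Y\|^2+C_1\int\varpi\operatorname{Im}(\bar ZZ_z)-2\operatorname{Re}\sum_j\nu_j\mathcal C_j .$$

We have $\alpha\dot\vartheta=\gamma+O(\gamma^2)$ and $\rho^2=O(\gamma^2)$, with absolute constants. For small $\varepsilon_0$ and $\alpha$, it follows that $\dot{\mathcal E}\le-\gamma\|Y\|^2+C$. Since $|\mathcal E-\|Y\|^2|\le C(1+\|Y\|)$, the claim follows. ∎

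## 4 Dynamical indicators

### 4.1 Positions and phases

We describe $N$ breathers by their positions $X_j$, phases $\tau_j$, gaps $d_j=X_{j+1}-X_j$ and lags $\psi_j=\tau_{j+1}-\tau_j$. Assume that all gaps are within $1$ of a number $d$ satisfying

$$\frac\ell{2q}\le d\le\frac{3\ell}q,\qquad\ell=\ln r^{-2}.$$

Put $\eta=e^{-\kappa_0d}$. Our choice of $M$ ensures that

$$r^M\le\eta^2,\qquad r\eta^{-2/M}\to0\ \text{ as }r\to0,\qquad\eta\le r^{0.8\kappa/q}.\tag{12}$$

Take $\Omega\ge\eta^{-2}$. Constants may now depend on $\gamma,\omega,N$, but not on $r,\Omega,t$.

The right-hand side of the equation for $u=2v$ differs from $F(u)$ by $O(\alpha)$ and by terms $a_l(\Omega t)F_l(u)$. The $a_l$ are periodic with zero mean, and the $F_l$ contain no derivatives. Let $\tilde a_l$ be periodic primitives of $a_l$, and put $\tilde u=u-\Omega^{-1}\sum_l\tilde a_l(\Omega t)F_l(u)$. As long as $u$ is bounded in $H^M$,

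$$\tilde u_t=F(\tilde u)+O(1/\Omega)\quad\text{in }H^{M-2}.\tag{13}$$

Fix a sign $\sigma=\pm1$. By the implicit function theorem, there is a locally unique decomposition

$$\tilde u=\sum_jW_j+R,\qquad\langle\Psi_j,R\rangle=0,$$

where $W_j$ and $\Psi_j$ are $\sigma^jW(\mathbf x_j)$ and $\sigma^j\Psi(\mathbf x_j)$, centered at $X_j$.

**Proposition 5.** *Let $r$ be small, and initially let $\|R\|_{H^M}<\eta$ and $||\mathcal A_j|-r|<\eta$. As long as the gaps remain within $1$ of $d$, the solution exists, $\|R\|_{L^2}\le C\eta$, $\|R\|_{H^2}\le C\eta^{0.9}$, $||\mathcal A_j|-r|\le C\eta/r^2$, and*

$$\big(\dot X_j,\ \dot{\mathbf x}_j-G(\mathbf x_j)\big)=\sum_{l=j\pm1}\big\langle\Psi_j,(DF(W_j)-\mathcal L_\infty)W_l\big\rangle+O(\eta^{1.8}).\tag{14}$$

*Proof.* Assume provisionally that $\|R\|\le C_2\eta$, $|\mathcal A_j|\le2r$, and that $\|v\|_{H^M}$ is at most twice the bound of Lemma 4. By interpolation, $R$ is small in $H^{M-1}$ and $\|R\|_{H^2}\le C\eta^{1-2/M}$.

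Let $\zeta_j$ denote the left side of (14), and put $E=F(\sum W_j)-\sum F(W_j)=O(\eta)$. Equations (10), (12) and (13) give, in $L^2$,

$$R_t=DF\Big(\sum W_j\Big)R+E-\sum\mathcal T_j\zeta_j+O(\eta^{1.8}).$$

Differentiate the constraints $\langle\Psi_j,R\rangle=0$. By the second identity in (10), the terms linear in $R$ cancel up to $O((\eta+|\zeta_j|)\|R\|_{H^2})$. Hence $\zeta_j=\langle\Psi_j,E\rangle+O(\eta^{1.8})$.

The nonlinearity is at least cubic. In $\langle\Psi_j,E\rangle$, terms containing two neighbor factors or a more distant breather are $O(d\eta^2)$. This proves (14). In particular $\zeta_j=O(\eta)$, so Lemma 4 improves the assumed $H^M$ bound. The cycle attracts at a rate of order $r^2$, which gives the bound on $|\mathcal A_j|$.

To estimate $R$, freeze the positions on a time interval of fixed length, and divide $R$ by $1+\sum_jU^2(z-X_j)$. Since $\Pi_jR=O(r\|R\|)$, the result obeys

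$$R_t=\Big(\mathcal L_\infty+\sum V_j\Big)R+O(\eta)+O(r\|R\|_{H^2}),$$

where $V_j$ is the translate of the bounded, localized operator $V=\mathcal L-\mathcal L_\infty-\Pi$. The last error is $o(\eta)$ by (12).

For $\operatorname{Re}\lambda\ge0$, the operators $I-\mathcal G_\lambda V_j$ have uniformly bounded inverses. For bounded $\lambda$ this follows from Lemma 1. For large $\lambda$ it follows from $\|V\mathcal G_\lambda V\|\to0$.

The kernel bounds after (5) also show that $\|V_i\mathcal G_\lambda V_j\|\to0$ as $d\to\infty$, for $i\ne j$, uniformly in $\lambda$. Therefore

$$I-\mathcal G_\lambda\sum_jV_j=\prod_j(I-\mathcal G_\lambda V_j)+o(1),$$

and $\mathcal L_\infty+\sum V_j$ has a uniformly bounded resolvent in this half-plane.

By the Gearhart–Prüss theorem [19], a semigroup on a Hilbert space with such a resolvent decays exponentially. Applying it to direct sums makes the constants uniform over all configurations. On a sufficiently long fixed interval, Duhamel's formula now gives $\|R(t+T)\|\le\frac12\|R(t)\|+C\eta$, with a corresponding bound at intermediate times and $C$ independent of $C_2$. Choosing $C_2$ large closes the argument. ∎

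### 4.2 The interaction law

Let $H_n$ and $\Lambda_n$ be the values of $H_+$ and $\Lambda_+$ in (5) at $\lambda=in\omega$, $r=0$, with $\operatorname{Re}H_n>0$. As $\omega\to0$, uniformly for $1\le n\le M$,

$$H_n\sim(1-i)\sqrt{n\gamma\omega},\qquad\kappa-\Lambda_n\sim(1-i)\sqrt n\,q.\tag{15}$$

Thus higher harmonics have smaller amplitudes but longer, oscillating tails. Their strengths are

$$E_0=e^{-\kappa d},\qquad E_n=r^{2n}e^{-d\operatorname{Re}\Lambda_n}.$$

**Proposition 6.** *After a change of $X_j,\tau_j$ of size $O(\eta/r)$,*

$$\begin{aligned}\dot X_j&=\sigma[\mathfrak F(d_j,\psi_j)-\mathfrak F(d_{j-1},-\psi_{j-1})]+O(\mathfrak r),\\ r^2(\dot\tau_j-\omega_r)&=\sigma[\mathfrak G(d_j,\psi_j)+\mathfrak G(d_{j-1},-\psi_{j-1})]+O(\mathfrak r).\end{aligned}\tag{16}$$

*Terms for missing neighbors are omitted, and $\mathfrak r=r(E_0+E_1+E_2)+\sum_{n=3}^ME_n$. The interaction functions are*

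$$\mathfrak F=P_0e^{-\kappa d}+\sum_{n=1}^2\operatorname{Re}(\mathsf P_ne^{in\psi}),\qquad\mathfrak G=\sum_{n=1}^2\operatorname{Re}(\mathsf Q_ne^{in\psi}),$$

*where $(\mathsf P_n,\mathsf Q_n)=r^{2n}e^{-\Lambda_nd}(P_n,Q_n)$. For small $\omega$, the constants $P_n,Q_n$ are nonzero and $P_0>0$. Moreover,*

$$\arg P_n\to\pi/4,\qquad\arg Q_n\to-\pi/2\qquad(\omega\to0,\ n=1,2).\tag{17}$$

*Proof. Averaging.* By (11), the phase equation is obtained from (14) by using $\Psi^\tau=\tau_x\Psi^x+\tau_y\Psi^y$. We evaluate all terms on the cycle and average over the common phase by a near-identity transformation. The errors are $O(\eta^{1.8}/r+\eta^2/r^4)$, which is $o(rE_0)$ by (12). Parity gives the signs of the left-neighbor terms.

For $\Psi=\Psi^X$ or $\Psi^\tau$, expand the two sources in harmonics:

$$F(W)-\mathcal L_\infty W=\sum\mathsf T_ne^{in\tau},\qquad(DF(W)-\mathcal L_\infty)^T\Psi=\sum\mathsf S_ne^{-in\tau}.$$

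Both decay like $e^{-3\kappa_0|z|}$. The coefficients $\mathsf T_n$, $\mathsf S^X_n$ and $r^2\mathsf S_n^\tau$ are $O(r^{|n|})$, and $\mathsf S_0^\tau=O(1)$.

By (10), the $n$-th harmonic of $W$ is $\mathcal G_{in\omega_r}*\mathsf T_n+O(r^{M+1})$. Write $\hat{\mathsf S}=\int\mathsf Se^{\Lambda z}dz$, and similarly for $\mathsf T$. The averaged right-neighbor term is $\sigma\sum_nI_ne^{in\psi}$, where (5) gives, with $\lambda=in\omega_r$,

$$I_n=\sum_\pm\frac{e^{-\Lambda_\pm d}}{4\Lambda_\pm(H_\pm+k)}\,\hat{\mathsf S}_n^T\begin{pmatrix}\lambda+2\gamma&-H_\pm-2k\\H_\pm&\lambda\end{pmatrix}\hat{\mathsf T}_n+O(\eta^2/r^2).\tag{18}$$

For $n\ge1$, the minus terms decay faster than $e^{-\kappa d}$. For $n=0$, the correction to the stationary soliton contributes $O(r^2e^{-d\sqrt{\kappa^2+2k}})=O(rE_0)$. Relative corrections $O(r^2d)$ are also absorbed in $\mathfrak r$. This proves (16), and it remains to find the constants.

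*The static force.* At $\mathbf x=0$,

$$\Psi^X=\frac{\big(-2\gamma(L_0+2k)^{-1}(\Theta'\cos\Theta),\ \Theta'\big)}{\gamma\mathcal M(k)},\qquad\mathcal M(k)=2\langle(L_0+2k)^{-1}(\Theta'\cos\Theta),\Theta'\rangle .$$

By (7), at the critical soliton $\Psi_a^X=z\sin\Theta/\mathcal N$, and

$$\mathcal M(0)=\mathcal N,\qquad\mathcal M'(0)=-\int z\sin^2\Theta\int_0^z(1+U^2)<-\int z^2\sin^2\Theta.\tag{19}$$

We repeatedly use the identity $\int e^{\kappa z}H\phi\,dz=2\kappa\lim_{z\to+\infty}e^{\kappa z}\phi$. Since $\mathsf S_a=-H\Psi^X_b$ at $\mathbf x=0$, it gives $P_0=2\kappa^2B^2/(\gamma\mathcal M)>0$.

*The emitted tails.* On the cycle, the first two harmonics of $x$ are $r^nx_ne^{in\tau}$ to leading order in $r$, with

$$x_1=1,\qquad x_2=-\frac{c_{20}}{3\omega^2}(1+O(\omega)).$$

Those of $y$ are smaller by a factor $O(\omega)$. As $x_2$ is large, the term linear in $x$ dominates for both harmonics. So $\mathsf T_n=r^nx_n(-\mathcal L_\infty e_0+O(\omega))$, and

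$$\hat{\mathsf T}_n=r^nx_n\big(2\kappa B+o(1),\ O(1)\big).$$

*The position response.* In the same way, $\mathsf S_n^X=r^n\bar x_n(-\mathcal L_\infty^T\partial_x\Psi^X+O(\omega))$, with the derivative taken at the critical soliton.

To compute this derivative, note that $v=e^{ix}U|_{k=2\gamma x}$ is an exact equilibrium for $K=e^{2ix}(2\gamma x+i\gamma)=i\gamma+O(x^2)$. This curve is tangent to $e_0$. The derivative of its normalized odd adjoint kernel therefore satisfies the same equation and normalization as $\partial_x\Psi^X$, and the two coincide by Lemma 1. Its second component has the tail of

$$\frac{z\sin\Theta}{\mathcal N}+2\partial_k\frac{\Theta'}{\mathcal M}\ \sim\ -2\,\partial_k\Big(\frac{\kappa B}{\mathcal M}\Big)e^{-\kappa z},$$

since the terms in $ze^{-\kappa z}$ cancel.

Now $\partial_k\ln(\kappa B)=-\kappa^{-2}$. By (4), the second moment of $\xi$ under the normalized weight $\sin^2\Theta$ is at least $\pi^2/12+s^2/3>1$. Then (19) gives $-\mathcal M'/\mathcal M>\kappa^{-2}$, and so $\partial_k(\kappa B/\mathcal M)>0$.

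The upper-left entry dominates in (18), and

$$P_n\sim\frac{8\gamma\kappa B\,|x_n|^2}{H_n}\,\partial_k\Big(\frac{\kappa B}{\mathcal M}\Big).$$

By (15), its argument tends to $\pi/4$.

*The phase response.* On the cycle, $\zeta=\tau_y$ solves the adjoint variational equation:

$$\ddot\zeta+\frac d{dt}(\zeta\,\partial_yG_2)-\zeta\,\partial_xG_2=0,\qquad\tau_x=-\dot\zeta-\zeta\,\partial_yG_2 .$$

Its first two harmonics are $r^{n-2}\zeta_ne^{-in\tau}$ to leading order. Equation (11) gives $\zeta_1=(i\chi-1)/(4\omega)$, and the differential equation gives $\zeta_2=2x_2\zeta_1(1+O(\omega))$. The harmonics of $\tau_x$ are smaller by a factor $O(\omega)$.

At the critical soliton, $\Psi^y=(\sin\Theta,0)/c_0$. Consequently

$$\hat{\mathsf S}_n^\tau=r^{n-2}\frac{\zeta_n}{c_0}\big(O(\omega),\ 2\kappa B+o(1)\big).$$

Since $|H_n|\gg\omega$, the lower-left entry dominates in (18), and

$$Q_n\sim\frac{2\kappa B^2\zeta_nx_n}{c_0}\sim\frac{i\,n\kappa B^2\chi|x_n|^2}{2\omega c_0}.$$

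As $\chi>0>c_0$, its argument tends to $-\pi/2$. ∎

## 5 Results

### 5.1 Existence regions

We say that Eq. (1) has a *stable $N$-breather state* $(\sigma,d_*,\psi_*)$, with tolerance $\epsilon$, if the following holds. For a nonempty open set of initial data in $H^M$, the solution is global and, for all $t\ge0$,

$$\Big\|2v-\sum_{j=1}^N\sigma^jW(\,\cdot-X_j,\tau_j)\Big\|_{H^1}\le r^2,\qquad|\dot\tau_j-\omega_r|\le r^2,\qquad|d_j-d_*|\le\epsilon,\qquad|\psi_j-\psi_*|\le\epsilon .$$

The error is much smaller than the breathing amplitude, so every constituent keeps breathing.

**Theorem.** *Let $\beta>0$, $N_0\ge2$, $J\ge1$ and $\epsilon>0$. There is a nonempty open set of parameters $(\alpha,h_c,h_0,\Omega)$ on which Eq. (1) has all the following stable states simultaneously, with tolerance $\epsilon$.*

1. *At least $J$ symmetric double breathers $(+1,d_*,0)$ with different separations. Each includes mirror-symmetric solutions whose center does not move.*
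2. *At least $J$ pairs of asymmetric double breathers $(+1,d_*,\pm\pi/2)$ with different separations. For all time, their centers move with velocity $\pm V_*$ up to a relative error $\epsilon$, where $V_*\ne0$ is given by Eq. (22).*
3. *An $N$-breather state $(-1,d_*,0)$ for every $2\le N\le N_0$.*

In the original units, this set lies at large $\Omega/\beta$, close to

$$\frac{\Omega-2h_c}\beta=1-\frac1{s^2}\approx0.305,\qquad J_1\Big(\frac{2h_0}\Omega\Big)=\frac{\alpha\Omega}\beta\ll1,\qquad s\tanh s=1 .$$

To prove the theorem, we find positively invariant regions for (16). Proposition 5 then applies for all time. Which harmonic dominates is decided by (15):

$$\frac1\ell\ln\frac{E_n}{E_0}=(1+o(1))\sqrt n\,\frac{qd}\ell-n\qquad(\omega\to0).\tag{20}$$

For $N=2$ and $\sigma=1$, Eqs. (16) become

$$\begin{aligned}\dot d&=-2P_0e^{-\kappa d}-2\sum_{n=1}^2\operatorname{Re}\mathsf P_n\cos n\psi+O(\mathfrak r),\\ r^2\dot\psi&=2\sum_{n=1}^2\operatorname{Im}\mathsf Q_n\sin n\psi+O(\mathfrak r),\\ \tfrac12(\dot X_1+\dot X_2)&=-\sum_{n=1}^2\operatorname{Im}\mathsf P_n\sin n\psi+O(\mathfrak r).\end{aligned}\tag{21}$$

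By (17), up to phase errors that vanish with $\omega$,

$$\operatorname{Re}\mathsf P_n=|\mathsf P_n|\cos(d\operatorname{Im}\Lambda_n-\pi/4),\qquad\operatorname{Im}\mathsf Q_n=-|\mathsf Q_n|\cos(d\operatorname{Im}\Lambda_n).$$

Below, $\varepsilon$ is a small fixed number, and $o(\cdot)$ refers to $r\to0$.

### 5.2 Symmetric double breathers

Take $3/2\le qd/\ell\le2$. By (20), $E_0$, $E_2$ and $\mathfrak r$ are all $o(E_1)$.

Let $d_*$ be a zero of $\operatorname{Re}\mathsf P_1$ with $d_*\operatorname{Im}\Lambda_1\approx7\pi/4$ modulo $2\pi$. There, $\partial_d\operatorname{Re}\mathsf P_1\ge cE_1$ and $\operatorname{Im}\mathsf Q_1\le-cE_1$. The flow (21) therefore points strictly into the rectangle $|d-d_*|\le\varepsilon$, $|\psi|\le\varepsilon$.

The number of such zeros grows in proportion to $\ell$. Each rectangle admits even initial data, and Eq. (1) preserves evenness. This proves part 1.

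### 5.3 The center-of-mass drift

Take $|qd/\ell-5/2|\le0.01$. At $qd/\ell=5/2$, the exponents in (20) for $n=1,2,3,4$ are approximately $1.5$, $1.536$, $1.33$ and $1$, and they decrease thereafter. Throughout this window,

$$E_1=o(E_2),\qquad E_0+\mathfrak r=o(E_1).$$

Let $d_*$ be a zero of $\operatorname{Re}\mathsf P_2$ with $d_*\operatorname{Im}\Lambda_2\approx3\pi/4$ modulo $2\pi$. There, $\partial_d\operatorname{Re}\mathsf P_2\le-cE_2$ and $\operatorname{Im}\mathsf Q_2\ge cE_2$. Put $\psi=\pi/2+\tilde\psi$. For $\tilde\psi=O(E_1/E_2)$, Eqs. (21) give

$$\dot d=2\operatorname{Re}\mathsf P_2+o(E_2),\qquad r^2\dot{\tilde\psi}=-4\tilde\psi\operatorname{Im}\mathsf Q_2+2\operatorname{Im}\mathsf Q_1+o(E_1).$$

Hence, for a suitable fixed $C$, the rectangle

$$|d-d_*|\le\varepsilon,\qquad\Big|\tilde\psi-\frac{\operatorname{Im}\mathsf Q_1(d_*)}{2\operatorname{Im}\mathsf Q_2(d_*)}\Big|\le C\varepsilon\frac{E_1}{E_2}$$

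is positively invariant. Inside it, the center moves with velocity $V_*+O(\varepsilon E_1)$, where

$$V_*=-r^2\operatorname{Im}\big[(P_1-c_*Q_1)e^{-\Lambda_1d_*}\big],\qquad c_*=\frac{\operatorname{Im}\mathsf P_2(d_*)}{\operatorname{Im}\mathsf Q_2(d_*)}.\tag{22}$$

The real number $c_*$ is the same for all these zeros. By (17), $P_1/Q_1$ is not real, so $P_1-c_*Q_1\neq0$.

Between consecutive zeros, the phase of $e^{-\Lambda_1d_*}$ changes by approximately $\sqrt2\,\pi$, which is not a multiple of $\pi$. So at least one of any two consecutive zeros has $|V_*|\ge cE_1$. The number of these again grows in proportion to $\ell$. Reflection in $z$ reverses both the lag and the velocity, which proves part 2.

The second harmonic thus locks the breathers a quarter of a period apart, and the first harmonic propels the pair.

### 5.4 Multi-breather complexes

Take $\sigma=-1$. Let $d_*$ be a large zero of $\operatorname{Re}(Q_1e^{-\Lambda_1d})$ with $d_*\operatorname{Im}\Lambda_1\approx\pi$ modulo $2\pi$. Then $\operatorname{Re}(P_1e^{-\Lambda_1d_*})<0$, and we can define $r$ by

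$$P_0e^{-\kappa d_*}+r^2\operatorname{Re}(P_1e^{-\Lambda_1d_*})=0.\tag{23}$$

This gives a sequence $r\to0$ along which $qd_*/\ell\approx1$. Here $E_1$ is comparable to $E_0$, while $E_2$ and $\mathfrak r$ are $o(E_0)$. The configuration $d_j=d_*$, $\psi_j=0$ is an equilibrium of the leading terms in (16).

Put $p_j=q(d_j-d_*)$. By (15), (17) and (23), as $\omega\to0$ the linear parts of $\sigma\mathfrak F$ and $\sigma\mathfrak G$ become positive multiples of $2p-\psi$ and $\psi-p$. Set $p_0=p_N=\psi_0=\psi_N=0$, and let $\Delta_D$ be the discrete Dirichlet Laplacian. Up to positive factors, the linearized equations are

$$r^2\dot\psi_j\propto(\Delta_D\psi)_j-p_{j+1}+p_{j-1},\qquad\dot p_j\propto2(\Delta_Dp)_j-\psi_{j+1}+\psi_{j-1}.$$

The lags are fast, and their matrix $\Delta_D$ is negative definite. At their equilibrium, all breathers have the same frequency:

$$\psi_j-\psi_{j-1}-p_j-p_{j-1}=c,\qquad j=1,\dots,N.$$

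Summing gives $c=-\frac2N\sum_lp_l$. Substitution into the slow equation yields

$$\dot p_j\propto(\Delta_Dp)_j-4p_j+\frac4N\sum_{l=1}^{N-1}p_l .$$

This matrix is symmetric and negative definite for every $N$, because the last term has norm less than $4$. For small $\omega$, the exact fast and slow matrices $\mathsf A_f,\mathsf A_s$ therefore have their spectra in the left half-plane for all $N\le N_0$.

Let $\tilde\psi$ be the deviation of $\psi$ from its linear fast equilibrium. For $|p|\le\varepsilon$ and $|\tilde\psi|\le\varepsilon^{3/2}$,

$$r^2\dot{\tilde\psi}=E_0[\mathsf A_f\tilde\psi+O(\varepsilon^2)+o(1)],\qquad\dot p=E_0[\mathsf A_sp+O(\varepsilon^{3/2})+o(1)].$$

Measure $\tilde\psi$ and $p$ in quadratic Lyapunov norms of the two matrices. The region is then positively invariant for small $\varepsilon$ and $r$. This proves part 3.

To obtain all the states at once, fix $\gamma$, then $\omega$, then $\varepsilon$. Take $r$ far along the sequence (23), so that Sections 5.2 and 5.3 each supply $J$ separations, and then take $\Omega$ large. The conditions on the initial data are open, and the bounds of Proposition 5 imply the required $H^1$ estimate.

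A sufficiently small change of $(\gamma,k,\delta)$ is absorbed in the error of (13) and does not affect Lemma 4. Since $k\ne0$, the variables $(\gamma,k,\delta,\Omega)$ are local coordinates on the physical parameter space. The admissible set therefore contains an open set, and the theorem is proved. ∎

## 6 Conclusions

The parametrically driven LLG wire supports symmetric and drifting double breathers that persist for all time, as well as complexes of any prescribed number of breathers. Arbitrarily many of these states can coexist at one parameter value. The proof locates the onset of breathing explicitly, shows that it is supercritical, and gives the separations and drift velocities.

The result has three limitations. It requires $h_c\gg\beta$, so it does not certify the simulations of Ref. [12] at $\beta=20$, $h_c=3$. The smallness thresholds are not explicit. Finally, stability means permanent trapping of an open set of solutions, and we do not decide whether the small residual motion is periodic, quasiperiodic or chaotic. Extending the construction to moderate DC fields would require control of the oscillatory mode away from the Bogdanov–Takens point.

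## References

1. B. A. Malomed, Phys. Rev. A **44**, 6954 (1991).
2. D. V. Skryabin and W. J. Firth, Opt. Lett. **24**, 1056 (1999).
3. D. Turaev, A. G. Vladimirov and S. Zelik, Phys. Rev. Lett. **108**, 263906 (2012).
4. I. V. Barashenkov, M. M. Bogdan and V. I. Korobov, Europhys. Lett. **15**, 113 (1991).
5. N. V. Alexeeva, I. V. Barashenkov and D. E. Pelinovsky, Nonlinearity **12**, 103 (1999).
6. P. A. C. Chang and K. Promislow, Nonlinearity **20**, 743 (2007).
7. I. V. Barashenkov and E. V. Zemlyanaya, Phys. Rev. Lett. **83**, 2568 (1999); Phys. Rev. E **83**, 056610 (2011).
8. T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).
9. X. Hu and H. Shen, arXiv:2612.29027.
10. D. Urzagasti, D. Laroze, M. G. Clerc, S. Coulibaly and H. Pleiner, J. Appl. Phys. **111**, 07D111 (2012).
11. D. Urzagasti, D. Laroze, M. G. Clerc and H. Pleiner, EPL **104**, 40001 (2013).
12. C. J. Castro, I. Ortega-Piwonka, B. A. Malomed, D. Urzagasti, L. Pedraja-Rejas, P. Díaz and D. Laroze, arXiv:2411.14160.
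13. A. Capella, V. Linse, C. Melcher, L. Morales and R. G. Plaza, arXiv:2602.11420.
14. A. M. Kosevich, B. A. Ivanov and A. S. Kovalev, Phys. Rep. **194**, 117 (1990).
15. A. O. León and M. G. Clerc, Phys. Rev. B **91**, 014411 (2015).
16. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).
17. S. Doi, J. Math. Kyoto Univ. **34**, 319 (1994).
18. S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).
19. J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
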